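\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\opt}{\ensuremath{\mathsf{OPT}}\xspace}
\newcommand{\mst}{\ensuremath{\mathsf{MST}}\xspace}
\newcommand{\tsp}{\ensuremath{\mathsf{TSP}}\xspace}
\newcommand{\cvrp}{\ensuremath{\mathsf{CVRP}}\xspace}
\newcommand{\htsp}{\ensuremath{\mathsf{HetTSP}}\xspace}
\newcommand{\hvrp}{\ensuremath{\mathsf{HetCVRP}}\xspace}

\title{Vehicle Routing with Non-Uniform Speeds\\ from One Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{heterogeneous capacitated vehicle routing problem}, vehicles of equal capacity
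and different speeds deliver goods from a common depot, and the last vehicle should return
as early as possible. G{\o}rtz, Molinaro, Nagarajan and Ravi proved that this problem and its
uncapacitated case, \emph{heterogeneous TSP}, admit constant-factor approximations. We give a
short, self-contained proof of their theorem.

The algorithm cuts an ordinary minimum spanning tree into pieces in one bottom-up pass, without
looking at the speeds. It then takes the pieces from far to near and gives each to the vehicle
that would finish it first. There is no guess of the optimum, and neither clients nor vehicles
are divided into levels. The ratios are $3+\sqrt5<5.24$ without capacities, $4+\sqrt5$ with
split deliveries and $5+\sqrt5$ with unsplit deliveries. These also improve on the recent
ratios $6$, $7.965$ and $9.743$ of Li.
\end{abstract}

\section{Introduction}

In the capacitated vehicle routing problem (\cvrp), clients in a metric space order quantities
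of a good that is stored at a depot. A vehicle that holds $Q$ units, and may reload at the
depot, has to fill all orders along a route of least length. For $Q=\infty$ this is the
Traveling Salesman Problem (\tsp).

When several vehicles work at once, a natural objective is the \emph{makespan}, the time at
which the last of them is back. G{\o}rtz, Molinaro, Nagarajan and Ravi~\cite{GMNR} introduced
the version in which the vehicles have different speeds, called \hvrp, and its uncapacitated
case \htsp. Their main theorem gives constant-factor approximation algorithms for both. The
purpose of this paper is to prove that theorem by a simpler argument.

\subsection{Previous Techniques}

\noindent{\bf Tour splitting:} With equal speeds it is enough to cut one short tour into $k$
equal parts and join each part to the depot~\cite{FHK}. Making the parts proportional to the
speeds does not handle the general case, because a slow vehicle may receive a part that is
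short but very distant.

\medskip
\noindent{\bf Distance levels:} The algorithm of~\cite{GMNR} rounds the speeds, guesses the
makespan, and sorts the clients into geometric levels by their distance from the depot. It
replaces the minimum spanning tree (\mst) by a tree that respects the levels, called
Level-Prim, whose length is bounded through light approximate shortest-path trees~\cite{KRY}.
This tree is decomposed level by level. The pieces are assigned fractionally by a $b$-matching,
which is then rounded as in~\cite{LST}. Capacities are treated by a reduction to \htsp in a
different metric.

\medskip
\noindent{\bf Vehicle groups:} Li~\cite{Li} recently gave a proof that needs neither
Level-Prim nor LP rounding. A tentative makespan and a partition of the fleet into groups of
consecutive speeds determine layers of clients. Each layer gets its own Christofides--Serdjukov
tour, and the concatenation of these tours is split among the vehicles. The algorithm tries
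polynomially many makespans and partitions, and the analysis selects a partition that balances
the cost of each layer against the accumulated cost of the earlier ones. The ratios are $6$ for
\htsp, and $\frac92+2\sqrt3$ and $\frac{11}2+3\sqrt2$ for \hvrp with split and unsplit
deliveries.

\subsection{Results, Techniques and Outline}

\begin{theorem}\label{thm:main}
There are deterministic polynomial-time approximation algorithms with ratio $3+\sqrt5$ for
\htsp, ratio $4+\sqrt5$ for split-delivery \hvrp, and ratio $5+\sqrt5$ for unsplit-delivery
\hvrp.
\end{theorem}

Both earlier proofs build a layered structure so that the cost of the distant clients can be
charged to the fast vehicles alone. Our starting point is that the \mst already permits such a
charge. Root it at the depot, and let each client pay for the edge to its parent. Then
\emph{every} set of clients pays at most the cost of connecting that set to the depot. In
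particular, it pays at most the distance driven by those vehicles that visit it in an optimal
solution.

It remains to cut the tree into groups so that the tour of each group is bounded, up to a
constant, both by what the group pays and by its distance from the depot.
Section~\ref{sec:balanced} shows that such tours can be assigned greedily; the analysis is one
sum over a set of vehicles. Section~\ref{sec:decomp} finds the groups in a single pass.
Section~\ref{sec:cap} handles capacities by adding one term to the same sum.

Thus the proof has no tentative makespan, no levels or vehicle groups, and no costs that
accumulate over scales. It never has to decide which vehicles can reach which clients. The only
algorithmic facts used without proof are that an \mst can be computed and that a tree can be
doubled into a tour.

\subsection{Related Work}

The individual tools are known, and our contribution is their combination. Charging each
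vertex for its parent edge is Bird's rule for sharing the cost of a spanning tree. The
inequality above is the classical fact that this rule lies in the core of the spanning tree
game~\cite{Bird,GH}. We sharpen it by discarding each vehicle's final return to the depot; a
saving of this kind is also used by Li~\cite{Li}.

Cutting a tree into subtrees of controlled length is standard in min-max
routing~\cite{EGKRS,AHL}. The idea that the length of a piece should match its distance from
the depot, after which the pieces can be scheduled like jobs, is due to~\cite{GMNR}. The
earliest-finish rule comes from scheduling on uniform processors~\cite{GIS}. For capacities we
use the tour partitioning of Haimovich and Rinnooy Kan~\cite{HRK} and Altinkemer and
Gavish~\cite{AG}, and we account for it additively, as in~\cite{Li}.

\section{Model and Preliminaries}

An instance of \htsp has a finite metric $(V,d)$, a depot $r\in V$, and $k$ vehicles with
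speeds $\lambda_1,\dots,\lambda_k>0$. The vertices other than $r$ are the \emph{clients}. A
\emph{tour} is a closed walk from $r$, and $d(\tau)$ is the length of the tour $\tau$. A
solution consists of tours $\sigma_1,\dots,\sigma_k$ that together visit all clients. Its
makespan is $\max_i d(\sigma_i)/\lambda_i$, and \opt is the least possible makespan. By the
triangle inequality, skipping visits (\emph{shortcutting}) never lengthens a tour. We assume
$d(r,v)>0$ for each client $v$, since any other client is served at no cost.

For a nonempty $S\subseteq V$, let $\rho(S)=\min_{v\in S}d(r,v)$ be its distance from the
depot. We write $\rho(v)=d(r,v)$ and $S+u=S\cup\{u\}$. For a set $J$ of vehicles, let
$\lambda(J)=\sum_{i\in J}\lambda_i$.

Fix an \mst $T$ of $(V,d)$, rooted at $r$. For a client $v$, let $c(v)$ be the length of the
edge from $v$ to its parent in $T$. For a set $S$ of clients, let $c(S)=\sum_{v\in S}c(v)$.

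\section{Algorithm for \htsp}

\subsection{Balanced Partitions}\label{sec:balanced}

We first describe the tours we are looking for and show how to assign them.

\begin{definition}[Balanced Partition]\label{def:balanced}
An \emph{$\alpha$-balanced partition} is a partition of the clients into nonempty groups,
together with a tour $\tau_S$ through each group $S$, such that
\[
 d(\tau_S)\le\alpha\,c(S)\qquad\text{and}\qquad d(\tau_S)\le\alpha\,\rho(S).
\]
\end{definition}

\begin{lemma}\label{lem:assign}
From an $\alpha$-balanced partition one can compute, in polynomial time, a solution to \htsp
of makespan at most $\alpha\cdot\opt$.
\end{lemma}

The proof needs one lower bound. This is the only place where the minimality of $T$ is used.

\begin{lemma}[Lower Bound]\label{lem:lb}
Consider tours $\sigma_1,\dots,\sigma_k$ of makespan $M$ that visit all clients. Let $X$ be a
nonempty set of clients, and let $J$ be the set of vehicles whose tours meet $X$. Then
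\[
 c(X)+|J|\,\rho(X)\ \le\ M\cdot\lambda(J).
\]
\end{lemma}

\begin{proof}
For each $i\in J$, stop $\sigma_i$ at its last visit to $X$. The discarded part leads from $X$
to $r$, so it has length at least $\rho(X)$. The remaining walks therefore have total length at
most $M\lambda(J)-|J|\rho(X)$, and they join every vertex of $X$ to $r$.

Delete from $T$ the parent edges of the vertices of $X$, and add these walks. The resulting
graph is connected: from any vertex, follow parent edges until $r$ or $X$ is reached, and in the
latter case continue to $r$ along a walk. Since $T$ is an \mst, the added length is at least
the deleted length $c(X)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:assign}]
Take the groups in nonincreasing order of $\rho(S)$. When $S$ comes up, let $L_i$ be the total
length of the tours already given to vehicle $i$. Give $\tau_S$ to a vehicle that would finish
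it first, that is, one attaining
\[
 t=\min_i\ \frac{L_i+d(\tau_S)}{\lambda_i}.
\]
Each vehicle drives its tours one after another, so it suffices to show that
$t\le\alpha\cdot\opt$ at every step.

Let $X$ be the union of $S$ and all earlier groups. Then $\rho(X)=\rho(S)$, and
Definition~\ref{def:balanced} gives $\sum_i L_i\le\alpha\,c(X)$ and
$d(\tau_S)\le\alpha\,\rho(X)$. Let $J\ne\emptyset$ be the set of vehicles that visit $X$ in an
optimal solution. Summing $t\lambda_i\le L_i+d(\tau_S)$ over $i\in J$ and applying
Lemma~\ref{lem:lb}, we get
\begin{equation}\label{eq:sum}
 t\cdot\lambda(J)\ \le\ \alpha\,c(X)+\alpha\,|J|\,\rho(X)\ \le\ \alpha\cdot\opt\cdot\lambda(J).
\end{equation}
Dividing by $\lambda(J)$ finishes the proof.
\end{proof}

\subsection{Decomposition Procedure}\label{sec:decomp}

Let $\varphi=(1+\sqrt5)/2$, so that $1+1/\varphi=\varphi$ and $1+\varphi=\varphi^2$. We now cut
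$T$ into a $2\varphi^2$-balanced partition.

A set $S$ of clients \emph{hangs from} a vertex $u\notin S$ if every vertex of $S$ has its
parent in $S+u$. The parent edges of $S$ then form a tree on $S+u$. Joining this tree to $r$ by
a shortest edge (none is needed if $u=r$) gives a tree of length
\[
 h(S,u)=c(S)+\rho(S+u).
\]
This tree connects $u$ to $r$, so $\rho(u)\le h(S,u)$. Doubling it and shortcutting gives a
tour through $S$, or through any subset of $S+u$, of length at most $2h(S,u)$.

A set $S$ hanging from $u$ is \emph{heavy at $u$} if $c(S)\ge\rho(S+u)/\varphi$, and
\emph{light at $u$} otherwise.\footnote{For $c,\rho\ge0$ the test $c\ge\rho/\varphi$ is
equivalent to $c(c+\rho)\ge\rho^2$, so it needs only rational arithmetic.}
The empty set is light at every client, and every set hanging from $r$ is heavy at $r$.
Algorithm~\ref{alg:cut} passes clients up the tree and releases them as soon as they form a
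heavy set.

\begin{algorithm}[ht]
\caption{Cut$(T)$}\label{alg:cut}
\begin{algorithmic}[1]
\STATE $A_u\gets\emptyset$ for every vertex $u$.
\FOR{each client $v$, children before parents}
  \STATE Let $u$ be the parent of $v$, and let $B=A_v+v$.
  \IF{$B$ is heavy at $u$}
    \STATE Output the group $B$.\label{line:one}
  \ELSIF{$A_u\cup B$ is heavy at $u$}
    \STATE Output the group $A_u\cup B$, and set $A_u\gets\emptyset$.\label{line:two}
  \ELSE
    \STATE $A_u\gets A_u\cup B$.
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

If $A_v$ hangs from $v$ and $A_u$ hangs from $u$, then $B$ and $A_u\cup B$ hang from $u$. So by
induction the tests are well defined, and $A_x$ is always light at $x$ for every client $x$.
When $v$ is processed, the clients in $A_v+v$ are either output or passed to the parent of $v$,
and they are output if that parent is $r$. Hence every client ends up in exactly one group.

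Heaviness will give the first inequality of Definition~\ref{def:balanced}. The second comes
from the following claim.

\begin{claim}\label{cl:light}
If $A$ and $B$ are disjoint and both light at $x$, then
$h(A\cup B,x)\le\varphi^2\rho(A\cup B+x)$.
\end{claim}

\begin{proof}
By symmetry assume $\rho(A+x)\le\rho(B+x)$, so that $\rho(A\cup B+x)=\rho(A+x)$. As $B$ is
light, $c(B)\le\rho(x)/\varphi\le h(A,x)/\varphi$. As $A$ is light,
$h(A,x)\le(1+1/\varphi)\rho(A+x)=\varphi\,\rho(A+x)$. Therefore
\[
 h(A\cup B,x)=h(A,x)+c(B)\ \le\ \varphi\,h(A,x)\ \le\ \varphi^2\rho(A+x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cut}
Algorithm~\ref{alg:cut} yields a $2\varphi^2$-balanced partition.
\end{lemma}

\begin{proof}
Let $S$ be a group, output while processing a client $v$ with parent $u$. Since $S$ is heavy at
$u$, we have $h(S,u)\le(1+\varphi)c(S)$. This gives a tour through $S$ of length at most
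$2\varphi^2c(S)$.

If $S$ is output in line~\ref{line:one}, apply Claim~\ref{cl:light} to $A_v$ and $\emptyset$
with $x=v$. If it is output in line~\ref{line:two}, apply the claim to $A_u$ and $B$ with
$x=u$; here $B$ is light because the first test failed. In both cases $S$ is contained in the
union of the two sets and $x$, so that union is at distance at most $\rho(S)$ from the depot.
This gives a tour through $S$ of length at most $2\varphi^2\rho(S)$. Let $\tau_S$ be the
shorter of the two tours.
\end{proof}

\paragraph{Summary of the Algorithm.}
Compute an \mst, cut it by Algorithm~\ref{alg:cut}, and assign the tours from far to near, each
to the vehicle that would finish it first. With $n=|V|$ this takes $O(n^2+nk)$ arithmetic
operations. By Lemmas~\ref{lem:assign} and~\ref{lem:cut}, the makespan is at most
$2\varphi^2\cdot\opt=(3+\sqrt5)\cdot\opt$. This proves Theorem~\ref{thm:main} for \htsp.

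\section{Generalization for \hvrp}\label{sec:cap}

In \hvrp each client $v$ also has a demand $q_v$, and all vehicles have capacity $Q>0$. Clients
without demand are deleted before $T$ is computed. The route of a vehicle is a sequence of
\emph{trips}, each a tour that delivers at most $Q$ units, and all demands must be met. With
\emph{split} deliveries, several trips may share the demand of a client. With \emph{unsplit}
deliveries, one trip must bring all of it, and so $q_v\le Q$. Put $\kappa=1$ in the split case
and $\kappa=2$ in the unsplit case. In this section \opt is the optimal makespan with split
deliveries, which is a lower bound for both versions.

For a set $S$ of clients, define
\[
 R(S)=\frac2Q\sum_{v\in S}q_v\,\rho(v).
\]
The next lemma is classical, and we include its proof.

\begin{lemma}[\cite{HRK,AG}]\label{lem:trips}
Given a tour $\tau$ through $S$, one can find trips that meet the demands of $S$, have length
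at most $d(\tau)$ each, and have total length at most $d(\tau)+\kappa R(S)$.
\end{lemma}

\begin{proof}
Shortcut $\tau$ so that it visits just the clients of $S$, once each. In this order, represent
them by consecutive intervals $[a_v,a_v+q_v)$ of the real line. For an offset $z$, cut the line
at the points of $z+Q\mathbb Z$. The demand between two consecutive cuts forms one trip, driven
in the order of $\tau$. In the unsplit case, each client whose interval contains a cut is taken
out of these trips and gets a trip of its own. Every trip is a shortcut of $\tau$.

A cut in the interval of $v$ adds at most the detour $v\to r\to v$ to the total length and, in
the unsplit case, the trip $r\to v\to r$. We charge it $2\kappa\rho(v)$. For $z$ uniform in
$[0,Q)$, the interval of $v$ contains $q_v/Q$ cuts on average, so the average total charge is
$\kappa R(S)$. The charge changes only when a cut reaches an endpoint of an interval. Its
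minimum is therefore found by trying the $|S|+1$ endpoints as $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \hvrp]
Take the partition of Lemma~\ref{lem:cut}, with $\alpha=3+\sqrt5$, and replace each $\tau_S$ by
the trips of Lemma~\ref{lem:trips}. Go through the groups in nonincreasing order of $\rho(S)$,
and give each trip to the vehicle that would finish it first.

Consider a trip of group $S$, and let $t$ be its finishing time. As before, let $X$ be the union
of $S$ and all earlier groups, and let $J$ be the set of vehicles that visit $X$ in an optimal
split-delivery solution. A trip of that solution that delivers $y_v$ units to each client $v$
has length at least $\frac2Q\sum_v y_v\rho(v)$, because $\sum_v y_v\le Q$ and the length is at
least $2\rho(v)$ whenever $y_v>0$. The vehicles of $J$ deliver all demand of $X$, so summing
over their trips gives $R(X)\le\opt\cdot\lambda(J)$.

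The trips we have assigned so far have total length at most $\alpha\,c(X)+\kappa R(X)$, and the
current trip has length at most $\alpha\,\rho(X)$. The sum~\eqref{eq:sum} thus becomes
\[
 t\cdot\lambda(J)\ \le\ \alpha\,c(X)+\alpha\,|J|\,\rho(X)+\kappa R(X)
 \ \le\ (\alpha+\kappa)\cdot\opt\cdot\lambda(J),
\]
again by Lemma~\ref{lem:lb}. Hence the makespan is at most $(3+\sqrt5+\kappa)\cdot\opt$.

If all $q_v\le Q$, there are $O(n)$ trips and the running time is polynomial. With larger
demands, all but $O(n)$ trips are fully loaded trips $r\to v\to r$, which we store with
multiplicities. On $N$ successive copies of a trip of length $p$, the greedy rule selects the
$N$ smallest of the numbers $(L_i+jp)/\lambda_i$, where $1\le i\le k$ and $j=1,2,\dots$.
Exactly $\sum_i\max\{0,\lfloor(s\lambda_i-L_i)/p\rfloor\}$ of these numbers are at most $s$, so
binary search on $s$ assigns all $N$ copies at once. The running time is thus polynomial for
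arbitrary demands written in binary.
\end{proof}

\section{Open Problems}

Our trips are formed without looking at the speeds, and it would be interesting to know the
best ratio attainable under this restriction. The argument relies on each trip being feasible,
and equally long, for every vehicle. It therefore does not address the two extensions proposed
in~\cite{GMNR}, namely several depots and unequal capacities.

\end{document}
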